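\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,parskip,geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KM}{\mathit{KM}}
\newcommand{\Km}{\mathit{Km}}
\newcommand{\QK}{\mathit{QK}}
\newcommand{\QC}{\mathit{QC}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ml}{Martin-L\"of }

\title{The Levin--Schnorr theorem for quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nies and Scholz extended \ml randomness to states of infinitely many qubits, and posed the problem of characterizing it by the incompressibility of initial segments. Their work on plain quantum complexity, and that of Bhojraj on prefix-free quantum complexity, left open whether a state that passes every strong Solovay test must be random. We show that it need not be, even if it is pure, and that the Turing degrees of the counterexamples are exactly those above the halting problem. Moreover no lower bound on either of these two complexities characterizes randomness.

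We then prove the Levin--Schnorr theorem for the quantum versions of monotone and a priori complexity, in a sharp form. Every state has a threshold $\delta$, which is $0$ exactly when the state is random. If the required probability of success is above $\delta$, the number of qubits that compression can save is bounded. If it is below $\delta$, this number tends to infinity. The proof rests on an effective form of the maximal inequality for noncommutative supermartingales.
\end{abstract}

\section{Introduction}
The Levin--Schnorr theorem says that the randomness of a real can be checked on its initial segments, one length at a time. A real $Z$ is \ml random if and only if $Z\rs n$ has complexity at least $n-O(1)$. In the original work of Levin \cite{Levin} and Schnorr \cite{Schnorr} the complexity is of the monotone or a priori kind, but the statement also holds for prefix-free complexity $K$. There is even a version for plain complexity, due to G\'acs and to Miller and Yu \cite{MY}. In the classical theory, then, the choice of complexity hardly matters. We will see that for qubits it decides whether the theorem is true.

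Let $\HH_n=(\mathbb{C}^2)^{\otimes n}$ be the space of $n$ qubits and let $\A_n$ be its algebra of operators. We identify $a\in\A_n$ with $a\otimes I\in\A_{n+1}$. A \emph{state} is a positive linear functional $\rho$ on $\bigcup_n\A_n$ with $\rho(1)=1$, and $\rho\rs n$ is its restriction to $\A_n$. For a projection $p$, the number $\rho(p)$ is the probability that the measurement $p$ succeeds. The part of Lebesgue measure is played by the normalized trace $\tau$, so $\tau(p)=2^{-n}\rk p$ for $p\in\A_n$. Every probability measure $\nu$ on Cantor space, and in particular every real, gives a \emph{diagonal} state, which maps $a\in\A_n$ to $\sum_{|x|=n}\nu([x])\langle x|a|x\rangle$. Vectors and matrices with algebraic entries are called \emph{elementary}.

\begin{defi}[Nies and Scholz \cite{NS}]
A quantum $\Sigma^0_1$ set $G$ is a computable increasing sequence of elementary projections $p_i\in\A_i$, and $\rho(G)=\sup_i\rho(p_i)$. A quantum \ml test is a uniform sequence $(G_r)$ of such sets with $\tau(G_r)\le 2^{-r}$. A state $\rho$ is random if $\inf_r\rho(G_r)=0$ for every such test.
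\end{defi}

A real is random as a state exactly when it is \ml random \cite[Theorem 3.9]{NS}. We measure the failure of randomness by the number
\[
\delta(\rho)=\sup\Big\{\inf_r\rho(G_r)\ \Big|\ (G_r)\text{ is a quantum \ml test}\Big\},
\]
so $\rho$ is random if and only if $\delta(\rho)=0$.

Nies and Scholz set out to characterize randomness by incompressibility with respect to quantum machines. Their partial result involves a restricted kind of test. A \emph{strong Solovay test} is a computable sequence of elementary projections $p_r\in\A_{k_r}$ with $\sum_r\tau(p_r)<\infty$, and $\rho$ passes it if $\rho(p_r)\to0$. The states that pass all of these tests are called \emph{weakly Solovay random}. Bhojraj \cite{Bprefix} characterized them in terms of a prefix-free quantum complexity. Every random state is weakly Solovay random, and for reals the two notions coincide. For states in general the converse has remained open.

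\begin{prob}[Nies and Scholz \cite{NS}, Bhojraj \cite{Bprefix}]\label{prob}
Can the random states be characterized by the incompressibility of their initial segments? In particular, is every weakly Solovay random state random?
\end{prob}

The answer to the second question is no, and we explain in Section \ref{negative} why the complexities proposed so far cannot work. The answer to the first question is nevertheless yes, and this is the subject of Section \ref{positive}. Earlier work is discussed in Section \ref{history}.

\subsection{The failure of prefix-free and plain complexity}\label{negative}

\begin{thm}\label{separation}
There is a weakly Solovay random state $\rho$ with $\delta(\rho)=1$. It can be chosen to be diagonal, and it can be chosen to be pure.
\end{thm}

Reals are the states that are both diagonal and pure, so neither property is enough on its own for the classical equivalence.

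It is conceivable that some other lower bound on the same complexities would succeed where the expected one fails. Our next result excludes this. For $\eps\in(0,1)$, the prefix-free complexity of \cite{Bprefix} is, up to an additive constant,
\[
\QK^\eps(\rho\rs n)=\min\big\{K(p)+\log\rk p\ \big|\ p\in\A_n\text{ is an elementary projection and }\rho(p)>\eps\big\},
\]
where $p$ is described as a $2^n\times2^n$ matrix. The plain complexity of \cite{NS} refers to a \emph{unitary machine}, which is a computable sequence $L$ of elementary unitaries $L_n\in\A_n$. The value $\QC_L^\eps(\rho\rs n)$ is the least $k$ such that $\rho\rs n$ is within trace distance $\eps$ of the result of applying $L_n$ to some state of $k$ qubits followed by $n-k$ zeros. We compare these with the complexities of Chaitin's random real $\Omega$.

\begin{thm}\label{nogo}
There are a state $\rho$ with $\delta(\rho)=1$ and a unitary machine $L^0$ such that, for every $\eps\in(0,1)$ and every unitary machine $L$,
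\[
\QK^\eps(\rho\rs n)\ge \QK^\eps(\Omega\rs n)-O(1)
\qquad\text{and}\qquad
\QC_L^\eps(\rho\rs n)\ge \QC_{L^0}^\eps(\Omega\rs n)-O(1).
\]
\end{thm}

So any lower bound on these complexities that is met by all random states is also met by a state which is as far from random as possible. We can also say exactly how hard it is to produce a counterexample to Problem \ref{prob}. An oracle \emph{computes} $\rho$ if it computes the reals $\rho(p)$ uniformly in the elementary projection $p$. A state \emph{has degree} $\mathbf a$ if the oracles that compute it are those of degree at least $\mathbf a$.

\begin{thm}\label{degrees}
If $\rho$ is weakly Solovay random but not random, then every oracle that computes $\rho$ computes $\emptyset'$. Conversely, every degree $\mathbf a\ge\mathbf 0'$ is the degree of such a state.
\end{thm}

\subsection{A Levin--Schnorr theorem with a sharp threshold}\label{positive}
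The complexities above treat each length separately, and a state can be compressible at many lengths while being compressible at any given one only with small probability. The remedy is to use descriptions that remain valid when more qubits arrive. We give two such notions. The first is based on machines that write their output as they read their input.

\begin{defi}[Monotone complexity]
A process $P$ is a c.e.\ set of pairs $(w,v)$, where $w$ is a binary string and $v$ is an elementary unit vector in some $\HH_{n(v)}$. We require that for distinct pairs the strings are incomparable and the projections $|v\rangle\langle v|$ are orthogonal in $\bigcup_n\A_n$. Let $P_{n,k}\in\A_n$ be the sum of the projections $|v\rangle\langle v|$ over the pairs with $n(v)\le n$ and $|w|+n-n(v)\le k$. Given an effective list $(P^e)$ of all processes, define
\[
\Km^\eps(\rho\rs n)=\min\big\{K(e)+k\ \big|\ \rho(P^e_{n,k})>\eps\big\}.
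\]
\end{defi}

A process reads a codeword $w$, writes $v$, and copies the rest of its input. The orthogonality conditions allow it to do so in superposition. Thus $P_{n,k}$ projects onto the outputs of $n$ qubits that it obtains from at most $k$ qubits of input.

The second notion is the counterpart of Levin's a priori complexity. A \emph{semimeasure} is a sequence $\mu$ of positive matrices $\mu_n\in\A_n$ such that $\mu_0\le1$ and the partial trace of $\mu_{n+1}$ over its last qubit is at most $\mu_n$. It is \emph{left-c.e.}\ if it is the limit of a computable increasing sequence of elementary semimeasures, each given as a finite list and equal to zero beyond that list. As in the classical case, there is a left-c.e.\ semimeasure $\M$ which dominates every other one up to a multiplicative constant (see Section \ref{prelim}).

\begin{defi}[A priori complexity]
$\KM^\eps(\rho\rs n)$ is the infimum of the reals $k$ for which there is a projection $p\in\A_n$ with $\rho(p)>\eps$ and $2^{-k}p\le\M_n$.
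\end{defi}

The choice of $\M$ affects this only by an additive constant. If $Z$ is a real, then $\KM^\eps(Z\rs n)$ is the classical a priori complexity of $Z\rs n$, up to a constant that depends on $\eps$.

\begin{thm}\label{main}
Let $\rho$ be a state, let $\eps\in(0,1)$, and let $H$ be either $\Km$ or $\KM$.
\begin{enumerate}[\hspace{0.5cm}(a)]
\item If $\eps>\delta(\rho)$ then $H^\eps(\rho\rs n)\ge n-O(1)$.
\item If $\eps<\delta(\rho)$ then $\lim_n\big(n-H^\eps(\rho\rs n)\big)=\infty$.
\end{enumerate}
In particular, $\rho$ is random if and only if $\ \forall\eps\ \exists c\ \forall n\ \ H^\eps(\rho\rs n)\ge n-c$.
\end{thm}

The last statement is the characterization sought in Problem \ref{prob}. Clauses (a) and (b) say more, since no probability is lost in passing between tests and compression. One consequence concerns \emph{quantum Solovay tests}, the uniform sequences $(G_r)$ of quantum $\Sigma^0_1$ sets with $\sum_r\tau(G_r)<\infty$. Bhojraj \cite{Brandom} showed that a state which fails one of these with probability above $\eps$ has $\delta(\rho)\ge\eps/4$. The factor $4$ can be removed.

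\begin{coro}\label{solovay}
For every state $\rho$ and every quantum Solovay test $(G_r)$ we have $\limsup_r\rho(G_r)\le\delta(\rho)$.
\end{coro}

\subsection{Background}
We use basic facts of algorithmic randomness as they appear in \cite{DH}. Logarithms are binary, and $\m$ is the universal discrete semimeasure on $\Nat$.

\subsubsection{Matrices and semimeasures}\label{prelim}
For Hermitian matrices, $a\le b$ means that $b-a$ is positive semidefinite. We write $1[a>t]$ for the projection onto the span of the eigenvectors of $a$ with eigenvalue greater than $t$. The order is decidable on elementary matrices. If $a$ is elementary and $t$ is rational, then $1[a>t]$ is elementary and can be computed, as can an elementary orthonormal basis of its range. Every projection in $\A_n$ is a limit of elementary projections.

Since the order is decidable, we can list all increasing sequences of finite elementary semimeasures, freezing a sequence if its next term fails to appear or is not legitimate. The sum of their limits, with weights $2^{-e-1}$, is the semimeasure $\M$. An effective list of the processes is obtained in the same way.

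For $N\ge n$ let $E_n:\A_N\to\A_n$ be the normalized partial trace over the last $N-n$ qubits. It preserves the order, it fixes $\A_n$, and $\tau(aE_n(b))=\tau(ab)$ for $a\in\A_n$. A sequence of positive matrices $\mu_n$ is a semimeasure exactly when the matrices $x_n=2^n\mu_n$ satisfy
\begin{equation}\label{super}
x_0\le1\qquad\text{and}\qquad E_n(x_{n+1})\le x_n,
\end{equation}
that is, when they form a \emph{supermartingale} with initial value at most $1$.

\subsubsection{Earlier work on Problem \ref{prob}}\label{history}
Quantum complexities of finite states were introduced by Berthiaume, van Dam and Laplante \cite{BDL} and by G\'acs \cite{Gacs}, among others. The semimeasure $\M$ is a continuous version of the universal semi-density matrix of \cite{Gacs}, and we follow that paper in approximating matrices from below by elementary ones.

Nies and Scholz \cite[Theorem 4.4]{NS} proved that random states have high plain complexity, and obtained a partial converse in terms of strong Solovay tests. Bhojraj \cite{Bprefix} showed that $\rho$ is weakly Solovay random if and only if $\QK^\eps(\rho\rs n)-n\to\infty$ for every $\eps$, and that weak Solovay randomness agrees with randomness on certain special classes of states. Barmpalias and Nies proved that the two notions agree on the states that are not high; see \cite{Blog,Bprefix}.\footnote{In \cite{Bprefix} the hypothesis is worded as not computing $\emptyset''$. The argument uses Martin's domination theorem, and so concerns states that are not high. Theorem \ref{degrees} shows that this is how the statement has to be read.} The first half of Theorem \ref{degrees} refines their argument by using a partial computable function in place of a total one. For diagonal states, Nies and Stephan \cite{NSt} showed that the Levin--Schnorr theorem fails in both directions when complexity is averaged over the strings of a given length.

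Our proof of Theorem \ref{main} uses the maximal inequality of Cuculescu \cite{Cuc}, whose short proof we include. We combine it with a greedy choice of orthogonal subspaces, a device that Bhojraj \cite{Brandom} used to convert quantum Solovay tests into quantum \ml tests.

\section{Overview}
All of the theorems follow from two lemmas, which are proved in Sections \ref{coverproof} and \ref{stateproof}. The first says that the subspaces on which $\M$ is large, at all lengths together, can be approximately covered by one small quantum $\Sigma^0_1$ set.

\begin{lem}\label{cover}
There is a quantum \ml test $(G_r)$ with the following property. If $p\in\A_n$ is a projection and $2^{5r+5-n}p\le\M_n$, then $\rho(G_r)\ge\rho(p)-3\cdot2^{-r}$ for every state $\rho$.
\end{lem}

The second says that a state can fail a test with certainty while its initial segments depart from the uniform state arbitrarily slowly.

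\begin{lem}\label{slow}
Let $D:\Nat\to\Nat$ be nondecreasing and unbounded, and let $A$ be a set that computes $D$.
\begin{enumerate}[\hspace{0.5cm}(a)]
\item There are a diagonal state $\rho$ of the same degree as $A$, with $\delta(\rho)=1$, and reals $\eps_n\to0$ such that
\begin{equation}\label{flat}
\rho(p)\le2^{D(n)}\tau(p)+\eps_n\qquad\text{for all $n$ and all projections }p\in\A_n.
\end{equation}
\item If $\sum_n2^{D(n)}\m(n)<\infty$, then this state is weakly Solovay random, and there is also a pure weakly Solovay random state $\rho'$ with $\delta(\rho')=1$.
\end{enumerate}
\end{lem}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{solovay}}
We first compare the two complexities. For a process $P^e$ let
\[
\mu^e_n=2^{-n}\sum_{(w,v)\in P^e}2^{n(v)-|w|}\,E_n\big(|v\rangle\langle v|\big).
\]
We have $\mu^e_0=\sum2^{-|w|}\le1$, so by \eqref{super} this is a semimeasure. It is left-c.e.\ uniformly in $e$, and $\mu^e_n\ge2^{-k}P^e_{n,k}$. As $\M$ dominates $\sum_e\m(e)\mu^e$, we obtain
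\begin{equation}\label{compare}
\KM^\eps(\rho\rs n)\le\Km^\eps(\rho\rs n)+O(1).
\end{equation}
It is therefore enough to prove (a) for $\KM$ and (b) for $\Km$.

For (a), suppose that $n-\KM^\eps(\rho\rs n)$ is unbounded. Then for every $r$ there are $n$ and a projection $p\in\A_n$ with $\rho(p)>\eps$ and $2^{5r+5-n}p\le\M_n$. The test of Lemma \ref{cover} then has $\rho(G_r)>\eps-3\cdot2^{-r}$ for all $r$. Since each of its tails is again a test, $\delta(\rho)\ge\eps$.

For (b), take a test $G_r=(p^r_i)$ with $\rho(G_r)>\eps$ for all $r$, and put $p^r_{-1}=0$. Given $r$, compute for each $i$ an elementary orthonormal basis in $\HH_i$ for the range of $p^r_i-p^r_{i-1}$, and request a codeword of length $i-r$ for each of its vectors. The total weight of these requests is $2^r\tau(G_r)\le1$. So the Kraft--Chaitin theorem gives a process $P$, with an index computable from $r$, such that $P_{n,n-r}=p^r_n$ for all $n\ge r$. For all large $n$ we have $\rho(p^r_n)>\eps$, and hence
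\[
\Km^\eps(\rho\rs n)\le n-r+2\log(r+2)+O(1),
\]
where the constant does not depend on $r$. This proves (b), and the last statement of the theorem follows from (a) and (b).

For Corollary \ref{solovay}, let $G_r=(p^r_i)$ be a quantum Solovay test and suppose that $0<\eps<\eps'<\limsup_r\rho(G_r)$. Consider the sequences with terms $2^{-n}\sum_{r\le s}E_n(p^r_s)$ for $n\le s$, and $0$ for $n>s$. After division by a rational bound on $\sum_r\tau(G_r)$, they are elementary semimeasures which increase with $s$. So there is $c>0$ with
\[
\M_n\ge c\,2^{-n}\sum_{r\le n}p^r_n\qquad\text{for all }n.
\]
Given $t>0$, choose $N>t/(\eps'-\eps)$, a set $F$ of $N$ indices, and $n\ge\max F$ such that $\rho(p^r_n)>\eps'$ for all $r\in F$. Let $a=\sum_{r\in F}p^r_n$ and $p=1[a>t]$. Then $tp\le a\le t+Np$. The second inequality gives $\rho(p)>\eps'-t/N>\eps$, and the first then gives $\KM^\eps(\rho\rs n)\le n-\log(ct)$. Since $t$ was arbitrary, Theorem \ref{main}(a) shows that $\eps\le\delta(\rho)$, as required.

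\subsection{Proof of Theorems \ref{separation} and \ref{nogo}}\label{choiceD}
Let $(\Omega_n)$ be a computable increasing sequence of rationals in $[0,1)$ which converges to $\Omega$. Let $\ell(n)$ be the largest $k\le n$ such that $\Omega_n$ and $\Omega$ have the same first $k$ bits. The function $\ell$ is nondecreasing and unbounded. Using $\emptyset'$, find $0=t_0<t_1<\cdots$ with $\ell(t_k)\ge2k$ and $\sum_{n\ge t_k}\m(n)\le4^{-k}$, and let $D(n)$ be the largest $k$ with $t_k\le n$. Then
\[
D\le_T\emptyset',\qquad D(n)\le\ell(n)/2,\qquad\sum_n2^{D(n)}\m(n)\le2.
\]
Theorem \ref{separation} is now immediate from Lemma \ref{slow}.

For Theorem \ref{nogo} let $\rho$ be the diagonal state of that lemma. By \eqref{flat}, for each $\gamma>0$ and all large $n$,
\begin{equation}\label{rank}
\text{every projection }p\in\A_n\text{ with }\rho(p)\ge\gamma\text{ has }\log\rk p\ge n-D(n)-\log(2/\gamma).
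\end{equation}
A description of a matrix in $\A_n$ determines $n$, so $\QK^\eps(\rho\rs n)\ge K(n)+n-D(n)-O(1)$. On the other hand, $\Omega\rs n$ can be described by giving $n$, then $\ell(n)$, then its last $n-\ell(n)$ bits. Therefore
\[
\QK^\eps(\Omega\rs n)\le K(\Omega\rs n)+O(1)\le K(n)+n-\ell(n)/2+O(1),
\]
and the first inequality of the theorem follows.

If $\QC_L^\eps(\rho\rs n)=k$, then $\rho$ gives probability at least $1-\eps$ to a projection of rank $2^k$. So $k\ge n-D(n)-O(1)$ by \eqref{rank}. Let $L^0_n$ be the permutation of the standard basis which reverses a string and then adds the first $n$ bits of $\Omega_n$ to it, bitwise modulo $2$. The preimage of $\Omega\rs n$ ends in $\ell(n)$ zeros. Hence $\QC^\eps_{L^0}(\Omega\rs n)\le n-\ell(n)$, which gives the second inequality.

\subsection{Proof of Theorem \ref{degrees}}
Suppose that $\rho$ is weakly Solovay random, and that $G_r=(p^r_i)$ is a quantum \ml test with $\rho(G_r)>\eps$ for all $r$, where $\eps$ is a positive rational. Any oracle that computes $\rho$ can find, for each $r$, a number $h(r)$ with $\rho(p^r_{h(r)})>\eps$.

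For $r\in\emptyset'$ let $s(r)$ be the stage at which $r$ is enumerated. The projections $p^r_{s(r)}$, listed in the order of enumeration, form a strong Solovay test. If $s(r)\ge h(r)$ then $\rho(p^r_{s(r)})>\eps$, so this happens for only finitely many $r\in\emptyset'$. Thus, for almost all $r$, we have $r\in\emptyset'$ if and only if $r$ is enumerated by stage $h(r)$, and the oracle computes $\emptyset'$.

For the converse, apply Lemma \ref{slow} to the function $D$ of Section \ref{choiceD} and to any set $A$ of degree $\mathbf a$.

\section{Proof of Lemma \ref{cover}}\label{coverproof}
Fix $r$, and put $\eta=2^{-r}$ and $\lambda=2^{5r+5}$. We construct $G_r$ uniformly in $r$. Let $\M_n[s]$ be the increasing elementary approximation to $\M_n$, and let
\[
y_n=2^n\M_n+1,\qquad y_n[s]=2^n\M_n[s]+1.
\]
By \eqref{super} we have $E_n(y_{n+1})\le y_n$ and $y_0\le2$. Call an elementary projection $p\in\A_n$ \emph{heavy} if $\lambda p\le y_n[s]$ for some $s$. The heavy projections form a c.e.\ set, which contains the zero projections. The added identity matrix leaves room for approximation, in the following sense.
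\begin{equation}\label{dense}
\parbox{12.5cm}{If $p\in\A_n$ is a projection with $\lambda p\le2^n\M_n$, then every elementary projection in $\A_n$ that is sufficiently close to $p$ is heavy.}
\end{equation}

\subsection{Proof idea}
In the classical setting we would enumerate all the heavy sets and take their union, which is small by the maximal inequality for supermartingales. For subspaces the union becomes the span, and the span may be large, since many vectors that are close to one line can span a space of high dimension.

The noncommutative maximal inequality offers a substitute: there is a small subspace to which all heavy subspaces are close. That subspace is defined from the limit $\M$, however, and it does not grow monotonically with the approximations to $\M$. So we cannot enumerate it, and we will use it only in the verification.

The construction is greedy. When a heavy projection appears, we add only those directions in which it is still far from the subspace built so far. The directions that we add are mutually orthogonal. Each of them has a definite component in a heavy subspace, and therefore in the small subspace. This bounds their number.

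\subsection{Construction}
Let $p_1,p_2,\dots$ be a computable enumeration of the heavy projections, with $p_i\in\A_{n_i}$. Start with $g_0=0$. At step $i\ge1$, working in an algebra $\A_N$ that contains $g_{i-1}$ and $p_i$, define
\[
f_i=1\big[(1-g_{i-1})\,p_i\,(1-g_{i-1})>\eta^2\big]
\qquad\text{and}\qquad g_i=g_{i-1}+f_i.
\]
The projection $f_i$ is orthogonal to $g_{i-1}$, so $(g_i)$ is a computable increasing sequence of elementary projections. By repeating terms we may arrange that its $j$th term lies in $\A_j$. This is the quantum $\Sigma^0_1$ set $G_r$.

\subsection{Verification}
The definition of $f_i$ gives $(1-g_i)p_i(1-g_i)\le\eta^2$, that is, $\|p_i(1-g_i)\|\le\eta$. For every unit vector $u$ it follows that
\[
\|p_iu\|\le\|p_ig_iu\|+\|p_i(1-g_i)u\|\le\|g_iu\|+\eta.
\]
Squaring, we get $p_i\le g_i+3\eta$. So $\rho(G_r)\ge\rho(p)-3\eta$ for every heavy $p$ and every state $\rho$. By \eqref{dense} and continuity, the same holds for every projection $p\in\A_n$ with $\lambda p\le2^n\M_n$. It remains to show that $\tau(G_r)\le2^{-r}$.

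\paragraph{The small subspace.}
Let $t=\lambda\eta^2/4$. Following Cuculescu \cite{Cuc}, define decreasing projections $q_n\in\A_n$ by $q_{-1}=1$ and
\[
e_n=1\big[q_{n-1}y_nq_{n-1}>t\big],\qquad q_n=q_{n-1}-e_n.
\]
Then $q_ny_nq_n\le t$, and
\[
t\,\tau(e_n)\le\tau(e_ny_n)=\tau(q_{n-1}y_n)-\tau(q_ny_n).
\]
For $n\ge1$ we have $\tau(q_{n-1}y_n)=\tau\big(q_{n-1}E_{n-1}(y_n)\big)\le\tau(q_{n-1}y_{n-1})$. Summing over $n\le N$ therefore gives
\begin{equation}\label{maximal}
\tau(1-q_N)\le\tau(y_0)/t\le2/t.
\end{equation}
Moreover, if $N\ge n_i$ then $q_N\le q_{n_i}$, and since $\lambda p_i\le y_{n_i}$,
\begin{equation}\label{close}
\|p_iq_N\|^2\le\|q_{n_i}p_iq_{n_i}\|\le\|q_{n_i}y_{n_i}q_{n_i}\|/\lambda\le\eta^2/4.
\end{equation}

\paragraph{Counting the directions.}
Fix $j$, choose $N\ge n_1,\dots,n_j$, and work in $\HH_N$. Let $i\le j$ and let $u$ be a unit vector in the range of $f_i$. As $u=(1-g_{i-1})u$, the definition of $f_i$ gives $\|p_iu\|\ge\eta$. By \eqref{close},
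\[
\|(1-q_N)u\|\ge\|p_i(1-q_N)u\|\ge\|p_iu\|-\|p_iq_Nu\|\ge\eta/2.
\]
Now take an orthonormal basis for the range of each $f_i$ with $i\le j$. Together these form an orthonormal basis for the range of $g_j$. Summing over it,
\[
\frac{\eta^2}{4}\rk g_j\le\sum_u\|(1-q_N)u\|^2\le\rk(1-q_N).
\]
By \eqref{maximal} we conclude that
\[
\tau(g_j)\le\frac{4}{\eta^2}\cdot\frac2t=\frac{32}{\lambda\eta^4}=2^{-r}.
\]
This holds for all $j$, which completes the proof of Lemma \ref{cover}.

\section{Proof of Lemma \ref{slow}}\label{stateproof}

\subsection{Description of the state}
Let $c(n)=2\lceil\log(n+2)\rceil$, and let $Z(n)$ be the clopen set of reals that are zero throughout $[n,n+c(n))$. Its measure is at most $(n+2)^{-2}$, so the sets
\[
U_r=\bigcup_{n\ge2^r}Z(n)
\]
form a \ml test. We view it as a quantum test made of diagonal projections.

We will force the event $Z(n)$ at a very sparse sequence of positions, with probability $1/j$ at the $j$th position. Almost surely this happens infinitely often. At any given length, though, the most recent position is unlikely to have been used, and the earlier positions lie so far back that the factor $2^{D(n)}$ accounts for them.

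\subsection{Construction of the diagonal state}
Let $n_0=0$. For $j\ge1$ let $n_j$ be the least number above $n_{j-1}+c(n_{j-1})$ such that
\begin{equation}\label{sparse}
D(n_j)\ge\sum_{1\le i<j}c(n_i)\qquad\text{and}\qquad n_j\equiv A(j-1)\pmod2.
\end{equation}
Let $S_j=[n_j,n_{j+1})$, and for $j\ge1$ let $B_j=[n_j,n_j+c(n_j))\subseteq S_j$. We define a distribution $\nu_j$ on the assignments of bits to $S_j$. The distribution $\nu_0$ is uniform. For $j\ge1$, choose the bits uniformly and then, with probability $1/j$, overwrite those in $B_j$ with zeros. Note that
\begin{equation}\label{density}
\nu_j(x)\le2^{c(n_j)-|S_j|}\qquad\text{for all }x.
\end{equation}
Let $\nu$ be the product of the $\nu_j$, and let $\rho$ be the corresponding diagonal state.

\subsection{Properties of the diagonal state}
The events $Z(n_j)$ with $j\ge1$ are independent under $\nu$, and the $j$th has probability at least $1/j$. By the second Borel--Cantelli lemma, $\nu(U_r)=1$ for all $r$. Hence $\delta(\rho)=1$.

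For $n\le n_1$ the state $\rho\rs n$ is uniform, so \eqref{flat} holds with $\eps_n=0$. Suppose that $n_j<n\le n_{j+1}$ with $j\ge1$. Write $\nu=(1-1/j)\nu'+(1/j)\nu''$, where $\nu'$ is the measure obtained by never overwriting $B_j$. By \eqref{sparse} and \eqref{density}, $\nu'$ gives each string of length $n$ probability at most $2^{D(n)-n}$. So \eqref{flat} holds with $\eps_n=1/j$.

Clearly $A$ computes $\rho$. Conversely, given $n_{j-1}$, the number $n_j$ is the first position above $n_{j-1}+c(n_{j-1})$ at which the bit $0$ has probability $1/2+1/(2j)$ rather than $1/2$. So any oracle for $\rho$ computes the sequence $(n_j)$, and hence $A$. This proves clause (a).

For the rest of the proof assume that $\sum_n2^{D(n)}\m(n)<\infty$. Let $(p_r)$ be a strong Solovay test with $p_r\in\A_{k_r}$. Zero projections can be ignored, and for the others $\tau(p_r)\ge2^{-k_r}$, so we may assume that $k_r\to\infty$. The function $n\mapsto\sum_{k_r=n}\tau(p_r)$ is left-c.e.\ and summable, and is therefore $O(\m(n))$. It follows that
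\begin{equation}\label{summable}
\sum_r2^{D(k_r)}\tau(p_r)<\infty.
\end{equation}
Together with \eqref{flat} this gives $\rho(p_r)\to0$. So $\rho$ is weakly Solovay random.

\subsection{The pure state}
Choose independent uniformly random signs $s_{j,x}=\pm1$, one for each $j$ and each assignment $x$ of bits to $S_j$. On the qubits in $S_j$ consider the unit vector
\[
\psi_j=\sum_xs_{j,x}\sqrt{\nu_j(x)}\;|x\rangle.
\]
Let $\rho'$ be the product state whose restriction to $\A_{n_{j+1}}$ is given by the vector $\Psi_j=\psi_0\otimes\cdots\otimes\psi_j$. As a product of pure states it is pure. It agrees with $\rho$ on diagonal projections, so the test $(U_r)$ shows that $\delta(\rho')=1$ for every choice of signs. We claim that $\rho'$ is weakly Solovay random for almost every choice.

For $j\ge1$ let $\Phi_j$ be obtained from $\Psi_j$ by deleting the basis vectors that are zero throughout $B_j$. Then
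\[
\|\Psi_j-\Phi_j\|^2\le1/j+2^{-c(n_j)},
\]
which tends to $0$. The signs are independent, so the expectation of $|\Phi_j\rangle\langle\Phi_j|$ is a diagonal matrix. Each assignment $x$ to $S_j$ that was not deleted has $\nu_j(x)\le2^{-|S_j|}$. So by \eqref{sparse} and \eqref{density}, the entries of this matrix are at most $2^{D(n_j)-n_{j+1}}$. Consequently, if $n_j<n\le n_{j+1}$ and $p\in\A_n$ is a projection, then
\begin{equation}\label{expect}
\mathbb{E}\,\|p\,\Phi_j\|^2\le2^{D(n)}\tau(p).
\end{equation}

Let $(p_r)$ be a strong Solovay test as above. After discarding finitely many terms, we can choose $j(r)\ge1$ with $n_{j(r)}<k_r\le n_{j(r)+1}$, and $j(r)\to\infty$. By \eqref{summable} and \eqref{expect}, the series $\sum_r\|p_r\Phi_{j(r)}\|^2$ has finite expectation, so almost surely its terms tend to $0$. In that case
\[
\sqrt{\rho'(p_r)}=\|p_r\Psi_{j(r)}\|\le\|p_r\Phi_{j(r)}\|+\|\Psi_{j(r)}-\Phi_{j(r)}\|\longrightarrow0.
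\]
There are only countably many strong Solovay tests, so almost surely $\rho'$ passes them all. This proves the claim and completes the proof of Lemma \ref{slow}.

\end{document}
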